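\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}

\title{Long even cycles in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every fixed $\ell$ one can decide in randomised polynomial time whether a digraph has an even directed cycle of length at least $\ell$.
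We also show that the even directed cycles of a digraph can be listed, in order of length, in randomised incremental polynomial time.
The same holds for odd cycles, and for cycles whose length is not a multiple of a given integer.
Our main result, which implies these statements, is an algorithm that finds a shortest cycle of the required kind outside any given list of cycles.
As a consequence we classify the problem of finding a directed cycle with length in a fixed eventually periodic set, except when the period is at least three and the set contains all large multiples of it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Whether even directed cycles can be detected efficiently was a long-standing question in algorithmic graph theory.
Its answer came from a structural description of the bipartite graphs that have a Pfaffian orientation.

\begin{theorem}[Robertson, Seymour and Thomas \cite{RST}; McCuaig \cite{McCuaig}]\label{thm:RST}
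One can decide in polynomial time whether a digraph has an even directed cycle.
\end{theorem}

More than twenty years later, an algebraic method solved the corresponding optimisation problem.

\begin{theorem}[Bj\"orklund, Husfeldt and Kaski \cite{BHK}]\label{thm:BHK}
A shortest even directed cycle of a digraph can be found in randomised polynomial time.
\end{theorem}

These results tell us little about the other even cycles of the digraph.
A single pair of anti-parallel edges is a valid answer for both algorithms, whatever the rest of the digraph looks like.

Without a parity condition much more is known.
Gabow and Nie \cite{GabowNie} find a directed cycle of length at least $\ell$ in time $f(\ell)\,n^{O(1)}$, where $n$ is the number of vertices, and Johnson \cite{Johnson} lists all directed cycles with linear delay.
In undirected graphs, parity can be combined with a fixed lower bound on the length even for induced cycles \cite{CSS,CookSeymour}.
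This leads to the following two questions.

\begin{problem}\label{prob:long}
For fixed $\ell$, can one decide in polynomial time whether a digraph has an even directed cycle of length at least $\ell$?
\end{problem}

\begin{problem}\label{prob:list}
Can the even directed cycles of a digraph be listed in time polynomial in the size of the digraph and the number of these cycles?
\end{problem}

To our knowledge neither question has been answered before, and the same is true with `odd' in place of `even'.
They share an obstacle.
The obvious way to find a long cycle is to guess its first edges, and the usual way to list cycles is to branch on their first edges.
In both cases one must decide whether a given path extends to a cycle of the right parity.
This is NP-complete already for a path with one edge \cite{Thomassen,LP}.
There is also a closely related listing problem which is intractable.
A directed cycle of negative weight is easy to find, but Khachiyan, Boros, Borys, Elbassioni and Gurvich \cite{KBBEG} proved that it is NP-complete to decide whether a given list of negative cycles misses one.

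In this paper we answer both questions positively by means of randomised algorithms.

\subsection{Parity problems with exceptions}\label{subsec:results}

From now on, \emph{cycle} and \emph{path} mean directed cycle and directed path, without repeated vertices.
The following notion covers all the conditions on cycles that we treat.

\begin{definition}\label{def:test}
A \emph{test} on a digraph $D$ is a triple $\tau=(q,a,\varepsilon)$ consisting of an integer $q\ge2$, a function $a\colon E(D)\to\{0,\dots,q-1\}$ and a number $\varepsilon\in\{0,1\}$, where $\varepsilon=1$ is allowed only if $q=2$.
A cycle $C$ of $D$ is a \emph{$\tau$-cycle} if
\[
\tau(C):=\varepsilon+\sum_{e\in E(C)}a(e)\not\equiv0\pmod q .
\]
\end{definition}

Let $\mathbf 1$ be the constant function with value $1$.
The test $(2,\mathbf 1,1)$ selects the even cycles, and $(q,\mathbf 1,0)$ selects the cycles whose length is not divisible by $q$.
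Other choices of $a$ select the positive, or the negative, cycles of a signed digraph.

Our main result is that any explicitly given set of cycles can be excluded from the search.

\begin{theorem}\label{thm:main}
There is a randomised algorithm with the following properties.
Its input is a digraph $D$ on $n$ vertices, a test $\tau=(q,a,\varepsilon)$ on $D$, a set $\cX$ of cycles of $D$, and an integer $s\ge1$.
It runs in time $s\,(|\cX|+1)\,(n+\log q)^{O(1)}$ and returns either a $\tau$-cycle not in $\cX$ or the answer `none'.
If $D$ has a $\tau$-cycle not in $\cX$, then with probability at least $1-2^{-s}$ it returns a shortest such cycle.
\end{theorem}

Theorem~\ref{thm:BHK} is the case $\tau=(2,\mathbf 1,1)$ and $\cX=\varnothing$.
Taking for $\cX$ the set of all short cycles answers Problem~\ref{prob:long}.

\begin{theorem}\label{thm:long}
Given a digraph on $n$ vertices and an integer $\ell\ge 1$, one can in randomised time $n^{\ell+O(1)}$ find a shortest even cycle of length at least $\ell$, or conclude that there is none.
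The same holds for the $\tau$-cycles of any test $\tau=(q,a,\varepsilon)$, with an additional factor polynomial in $\log q$ in the running time.
\end{theorem}

Taking for $\cX$ the set of cycles found so far answers Problem~\ref{prob:list}.

\begin{theorem}\label{thm:list}
There is a randomised algorithm which, given a digraph $D$ on $n$ vertices, a test $\tau=(q,a,\varepsilon)$ and an integer $s\ge1$, outputs a sequence of distinct $\tau$-cycles of $D$.
After $i\ge0$ outputs it needs time $s\,(i+1)\,(n+\log q)^{O(1)}$ to produce the next one or to stop.
With probability at least $1-2^{-s}$ the sequence contains all $\tau$-cycles of $D$, in order of non-decreasing length.
\end{theorem}

In particular, $k$ shortest even cycles can be found in randomised time $k^2n^{O(1)}$.

Theorem~\ref{thm:long} is also the step needed for the following classification.
For a set $L$ of positive integers, let \textsc{$L$-Cycle} be the problem of deciding whether a digraph has a cycle whose length lies in $L$.
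We call $L$ \emph{eventually periodic} if there are integers $p,\ell\ge1$ and a set $S\subseteq\Z_p$ such that an integer $k\ge\ell$ lies in $L$ if and only if its residue modulo $p$ lies in $S$.
The least possible $p$ is the \emph{period} of $L$, and the corresponding $S$ is its \emph{residue set}.

Arkin, Papadimitriou and Yannakakis \cite{APY} studied the case in which $L$ is a residue class.
Hemaspaandra, Spakowski and Thakur \cite{HST} classified the unions of non-zero residue classes; see \cite{Amarilli} for a survey.
Adding finitely many lengths to $L$ is harmless, since short cycles can be found by exhaustive search.
Removing finitely many lengths is not covered by these results, and Problem~\ref{prob:long} is an instance of this.

\begin{theorem}\label{thm:dichotomy}
Let $L$ be an eventually periodic set with period $p$ and residue set $S$.
\begin{enumerate}[label=(\roman*)]
\item If $p\le2$ or $S=\Z_p\smallsetminus\{0\}$, then \textsc{$L$-Cycle} is in RP.
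\item If $p\ge3$ and $S$ is a proper subset of $\Z_p\smallsetminus\{0\}$, then \textsc{$L$-Cycle} is NP-complete.
\end{enumerate}
\end{theorem}

The new part is (i); part (ii) uses the reduction from \cite{APY,HST}.
We do not settle the remaining case, in which $p\ge3$ and $0\in S$.
It includes the open problem of detecting a cycle of length divisible by three.

The earlier work closest to ours is \cite{BHK}.
It rests on a polynomial that enumerates the families of disjoint cycles with an odd number of even members, and it continues the comparison of permanents and determinants by Vazirani and Yannakakis \cite{VY}.
One unwanted even cycle may lie in exponentially many of these families.
We write the polynomial as a sum with one term for each even cycle, where every term is a monomial times a determinant.
The whole contribution of an unwanted cycle can then be subtracted at the cost of one determinant.

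Section~\ref{sec:background} fixes notation and states the tools we use.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.
In Section~\ref{sec:applications} we deduce Theorems~\ref{thm:long}, \ref{thm:list} and~\ref{thm:dichotomy}.
There we also find paths of given parity in digraphs with few even cycles (Corollary~\ref{cor:paths}), and we compute a basis of the space spanned by the long cycles (Proposition~\ref{prop:basis}).

\section{Background}\label{sec:background}

We write $[k]:=\{1,\dots,k\}$ and $\Z_q:=\Z/q\Z$.
The determinant of a $0\times0$ matrix is $1$, and the minimum of the empty set is $\infty$.

\subsection*{Digraphs}

Digraphs are finite and have no loops and no parallel edges.
Anti-parallel edges are allowed, and form a cycle of length two.
The set of cycles of $D$ is denoted by $\cC(D)$.
For a function $w$ on $E(D)$ and a cycle $C$ we put $w(C):=\sum_{e\in E(C)}w(e)$, and $|C|$ is the length of $C$.

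A \emph{packing} in $D$ is a possibly empty set $\cP$ of pairwise vertex-disjoint cycles.
We write $|\cP|$ for the number of its cycles and $E(\cP)$ for the set of their edges.
Our hardness result relies on the following theorem.

\begin{theorem}[Fortune, Hopcroft and Wyllie \cite{FHW}]\label{thm:FHW}
Given a digraph with four distinct vertices $s_1,t_1,s_2,t_2$, it is NP-complete to decide whether it has a path from $s_1$ to $t_1$ and a path from $s_2$ to $t_2$ which are vertex-disjoint.
\end{theorem}

\subsection*{Determinants}

Let $D$ be a digraph with vertex set $[n]$.
Take an indeterminate $x_e$ for every edge $e$.
For a cycle $C$ and a packing $\cP$ put $x^C:=\prod_{e\in E(C)}x_e$ and $x^{\cP}:=\prod_{e\in E(\cP)}x_e$.
Let $A_D$ be the $n\times n$ matrix whose $(i,j)$-entry is $x_{(i,j)}$ if $(i,j)\in E(D)$, and $0$ otherwise.

A packing $\cP$ defines a permutation $\sigma_{\cP}$ of $[n]$, which sends each vertex of a cycle in $\cP$ to its successor and fixes all other vertices.
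The map $\cP\mapsto\sigma_{\cP}$ is a bijection onto the permutations $\sigma$ such that for every $i$ either $\sigma(i)=i$ or $(i,\sigma(i))\in E(D)$.
Let $\inv(\sigma)$ be the number of pairs $i<j$ with $\sigma(i)>\sigma(j)$.
Computing the sign of $\sigma_{\cP}$ from its inversions and from its cycles gives
\begin{equation}\label{eq:sign}
\inv(\sigma_{\cP})\equiv\sum_{C\in\cP}(|C|-1)=|E(\cP)|-|\cP|\pmod 2 .
\end{equation}
Hence the Leibniz formula yields the classical expansion
\begin{equation}\label{eq:F}
F_D:=\det(I-A_D)=\sum_{\cP}(-1)^{|\cP|}x^{\cP},
\end{equation}
where $\cP$ ranges over the packings in $D$.
The constant term of $F_D$ is $1$.

We need to compute determinants over rings with zero divisors.

\begin{theorem}[Berkowitz \cite{Berkowitz}]\label{thm:berkowitz}
The determinant of an $n\times n$ matrix over a commutative ring can be computed with $n^{O(1)}$ additions, subtractions and multiplications.
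\end{theorem}

For $f\in\Z_q[t]$, let $\ord f$ be the least exponent whose coefficient in $f$ is non-zero, with $\ord 0:=\infty$.

\subsection*{Randomised algorithms}

The running times of our algorithms hold for every outcome of the random choices.
Unless a probability is stated, a randomised algorithm gives a correct answer with probability at least $2/3$.
A decision problem is in RP if it has a randomised polynomial time algorithm that never accepts a no-instance.
Randomness enters only through the Isolation Lemma.

\begin{lemma}[Mulmuley, Vazirani and Vazirani \cite{MVV}]\label{lem:isolation}
Let $\mathcal F$ be a non-empty family of subsets of a set $E$ of size $m\ge1$.
Choose $r(e)\in[2m]$ uniformly and independently for all $e\in E$.
With probability at least $1/2$, exactly one $Z\in\mathcal F$ minimises $\sum_{e\in Z}r(e)$.
\end{lemma}

\section{Finding a Cycle outside a Given List}\label{sec:main}

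Throughout this section $D$ is a digraph with vertex set $[n]$.
To every cycle $C$ of $D$ we assign the polynomial
\[
T_{D,C}:=x^C\,F_{D-V(C)} .
\]
Such products are familiar from the cycle representations of Markov chains, see \cite{Kalpazidou}.
Each of them is easy to evaluate, and it consists of $x^C$ and of proper multiples of $x^C$.
We shall see that $\sum_C\tau(C)\,T_{D,C}$ is easy to evaluate modulo $q$ as well, although the sum may have exponentially many terms.

\subsection{Sums over all cycles}

The first lemma turns a sum over cycles into a sum over packings.

\begin{lemma}\label{lem:marking}
For every function $\varphi\colon\cC(D)\to\Z$ we have
\[
\sum_{C\in\cC(D)}\varphi(C)\,T_{D,C}
=-\sum_{\cP}(-1)^{|\cP|}\Bigl(\sum_{C\in\cP}\varphi(C)\Bigr)x^{\cP},
\]
where $\cP$ ranges over the packings in $D$.
\end{lemma}

\begin{proof}
Fix a cycle $C$.
The map $\cP'\mapsto\cP'\cup\{C\}$ is a bijection from the packings in $D-V(C)$ to the packings in $D$ that contain $C$, and it raises the number of cycles by one.
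So \eqref{eq:F} gives $T_{D,C}=-\sum_{\cP\ni C}(-1)^{|\cP|}x^{\cP}$.
Multiply by $\varphi(C)$, sum over $C$, and exchange the order of summation.
\end{proof}

If $\varphi$ is a sum over edges, then the inner sum depends only on the edges of the packing, and does so linearly.

\begin{lemma}\label{lem:linear}
For every function $a\colon E(D)\to\Z$ we have
\[
\sum_{C\in\cC(D)}a(C)\,T_{D,C}=\sum_{e\in E(D)}a(e)\,(F_{D-e}-F_D).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:F}, the difference $F_D-F_{D-e}$ is the sum of $(-1)^{|\cP|}x^{\cP}$ over the packings $\cP$ with $e\in E(\cP)$.
Hence the right-hand side equals
\[
-\sum_{\cP}(-1)^{|\cP|}\Bigl(\sum_{e\in E(\cP)}a(e)\Bigr)x^{\cP}.
\]
As $\sum_{e\in E(\cP)}a(e)=\sum_{C\in\cP}a(C)$, the claim follows from Lemma~\ref{lem:marking}.
\end{proof}

For even cycles we also need the constant function $\varphi=1$, but only modulo $2$.
One could use permanents modulo $4$ here, as in \cite{BHK}.
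Counting inversions gives a formula that needs determinants only.
For a matrix $M$, let $M^{ij}_{kl}$ be obtained from $M$ by deleting the rows $i,j$ and the columns $k,l$.

\begin{lemma}\label{lem:constant}
Let $M:=I+A_D$.
Then, coefficient by coefficient,
\[
\sum_{C\in\cC(D)}T_{D,C}\equiv
\sum_{e\in E(D)}(F_{D-e}-F_D)
+\sum_{i<j}\ \sum_{k>l}M_{ik}M_{jl}\det M^{ij}_{kl}\pmod 2,
\]
where $i,j,k,l$ range over $[n]$.
\end{lemma}

\begin{proof}
All congruences in this proof are modulo $2$.
By Lemma~\ref{lem:marking}, the left-hand side is congruent to $\sum_{\cP}|\cP|\,x^{\cP}$.
By the proof of Lemma~\ref{lem:linear}, the first sum on the right is congruent to $\sum_{\cP}|E(\cP)|\,x^{\cP}$.

Fix $i<j$ and $k>l$.
Signs do not matter modulo $2$, so the Leibniz formula gives
\[
M_{ik}M_{jl}\det M^{ij}_{kl}\equiv
\sum_{\sigma:\ \sigma(i)=k,\ \sigma(j)=l}\ \prod_{v\in[n]}M_{v\sigma(v)} .
\]
When we sum over all $i<j$ and $k>l$, each permutation $\sigma$ occurs exactly $\inv(\sigma)$ times.
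The product $\prod_vM_{v\sigma(v)}$ equals $x^{\cP}$ if $\sigma=\sigma_{\cP}$ for a packing $\cP$, and it is zero otherwise.
So the second sum on the right is congruent to $\sum_{\cP}\inv(\sigma_{\cP})\,x^{\cP}$.
Finally, $|\cP|\equiv|E(\cP)|+\inv(\sigma_{\cP})$ by \eqref{eq:sign}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\tau=(q,a,\varepsilon)$ be a test on $D$, let $\cX\subseteq\cC(D)$, and let $w\colon E(D)\to[W]$ for some integer $W\ge1$.
For an integer polynomial $f$ in the indeterminates $x_e$, let $f^w\in\Z_q[t]$ arise from $f$ by substituting $t^{w(e)}$ for every $x_e$ and reducing modulo $q$.
The map $f\mapsto f^w$ is a ring homomorphism.
We define the \emph{residual polynomial}
\[
R(D,\cX,w):=\sum_{C\in\cC(D)\smallsetminus\cX}\tau(C)\,T_{D,C}^w\ \in\Z_q[t].
\]

\begin{lemma}\label{lem:compute}
The polynomial $R(D,\cX,w)$ can be computed deterministically in time $(|\cX|+1)\,(n+W+\log q)^{O(1)}$.
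\end{lemma}

\begin{proof}
Since $\tau(C)=\varepsilon+a(C)$, we have
\begin{equation}\label{eq:residual}
R(D,\cX,w)=\sum_{C\in\cC(D)}a(C)\,T^w_{D,C}
+\varepsilon\sum_{C\in\cC(D)}T^w_{D,C}
-\sum_{C\in\cX}\tau(C)\,t^{w(C)}F^w_{D-V(C)} .
\end{equation}
Lemma~\ref{lem:linear} expresses the first sum through $|E(D)|+1$ determinants.
The second sum is needed only if $\varepsilon=1$.
In that case $q=2$, and Lemma~\ref{lem:constant} expresses it through $O(n^4)$ determinants.
The third sum needs one determinant for each member of $\cX$.
All these determinants have order at most $n$.

A packing has at most $n$ edges, so $R(D,\cX,w)$ has degree at most $nW$.
It therefore suffices to evaluate \eqref{eq:residual} in the ring $\Z_q[t]/(t^{nW+1})$.
An operation in this ring takes time $(n+W+\log q)^{O(1)}$, and Theorem~\ref{thm:berkowitz} completes the proof.
\end{proof}

Next we relate the lowest term of the residual polynomial to the cycles we are looking for.

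\begin{lemma}\label{lem:order}
Let $\cW$ be the set of $\tau$-cycles of $D$ that are not in $\cX$, and let $\mu:=\min\{w(C)\mid C\in\cW\}$.
Then $\ord R(D,\cX,w)\ge\mu$.
If exactly one cycle in $\cW$ has weight $\mu$, then equality holds.
\end{lemma}

\begin{proof}
A cycle that is not a $\tau$-cycle has $\tau(C)=0$ in $\Z_q$.
Hence
\[
R(D,\cX,w)=\sum_{C\in\cW}\tau(C)\,t^{w(C)}F^w_{D-V(C)} .
\]
If $\cW=\varnothing$, this is the zero polynomial.
Otherwise every summand is divisible by $t^{\mu}$, which proves the inequality.
All weights are positive, so each $F^w_{D-V(C)}$ has constant term $1$.
The coefficient of $t^\mu$ is therefore the sum of $\tau(C)$ over all $C\in\cW$ with $w(C)=\mu$.
If there is just one such cycle, this coefficient is non-zero in $\Z_q$.
\end{proof}

It remains to choose the weights and to recover a cycle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m:=|E(D)|$.
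We may assume that $m\ge1$.
For an edge $e$, let $\cX_e$ be the set of cycles in $\cX$ that avoid $e$.
We use $\tau$ and $w$ also for their restrictions to $D-e$.
One \emph{round} consists of the following steps.
\begin{enumerate}[label=(\arabic*)]
\item Choose $r(e)\in[2m]$ uniformly and independently for all edges $e$, and put $w(e):=2mn+r(e)$.
\item Compute $d:=\ord R(D,\cX,w)$, and compute $d_e:=\ord R(D-e,\cX_e,w)$ for every edge $e$.
\item Let $Z:=\{e\in E(D)\mid d_e>d\}$.
If $Z$ is the edge set of a $\tau$-cycle that is not in $\cX$, record this cycle.
\end{enumerate}
The algorithm performs $s$ independent rounds.
It returns a shortest recorded cycle, or `none' if no cycle was recorded.
The weights are bounded by $2m(n+1)=O(n^3)$, so Lemma~\ref{lem:compute} gives the claimed running time.
By step (3), every returned cycle is a $\tau$-cycle not in $\cX$.

Suppose now that the set $\cW$ of $\tau$-cycles outside $\cX$ is non-empty.
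It suffices to show that one round records a shortest member of $\cW$ with probability at least $1/2$.

Every cycle $C$ satisfies $1\le r(C)\le2mn$.
So for cycles $C$ and $C'$ with $|C|<|C'|$ we have
\[
w(C)\le2mn(|C|+1)\le2mn|C'|<w(C').
\]
Apply Lemma~\ref{lem:isolation} to the edge sets of the shortest members of $\cW$.
It follows that with probability at least $1/2$ there is a unique $C^*\in\cW$ of minimum weight with respect to $w$, and that $C^*$ is a shortest member of $\cW$.
Assume that this event occurs.
Then $d=w(C^*)$ by Lemma~\ref{lem:order}.

The $\tau$-cycles of $D-e$ outside $\cX_e$ are exactly the members of $\cW$ that avoid $e$.
If $e\notin E(C^*)$, then $C^*$ is the unique lightest of them, and Lemma~\ref{lem:order} applied to $D-e$ gives $d_e=d$.
If $e\in E(C^*)$, then all of them are heavier than $C^*$, and the same lemma gives $d_e>d$.
Thus $Z=E(C^*)$, and the round records $C^*$.
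\end{proof}

\section{Long Cycles and Lists of Cycles}\label{sec:applications}

All results of this section come from suitable choices of $\tau$ and $\cX$ in Theorem~\ref{thm:main}.

\subsection{Cycles with prescribed lengths}

We begin with Problem~\ref{prob:long}.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We may assume that $2\le n$ and $\ell\le n$, since otherwise there is no cycle of length at least $\ell$.
There are at most $n^{\ell}$ sequences of fewer than $\ell$ vertices.
By inspecting them we compute the set $\cX$ of all cycles of length less than $\ell$, with each cycle stored once, in time $n^{\ell+O(1)}$.
The $\tau$-cycles outside $\cX$ are exactly the $\tau$-cycles of length at least $\ell$.
So it suffices to apply Theorem~\ref{thm:main} with $s=2$.
For even cycles we use $\tau=(2,\mathbf 1,1)$.
\end{proof}

If all out-degrees are at most $\Delta\ge2$, then there are at most $n\Delta^{\ell}$ paths with fewer than $\ell$ vertices.
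The same proof then gives the running time $\Delta^{\ell}n^{O(1)}$ for even cycles.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Fix $\ell\ge1$ such that an integer $k\ge\ell$ lies in $L$ if and only if its residue modulo $p$ lies in $S$.

For (i), we check the cycles of length less than $\ell$ by exhaustive search.
It remains to look for a cycle of length at least $\ell$ whose residue lies in $S$.
If $S=\varnothing$, there is none.
If $p=1$ and $S\ne\varnothing$, we apply Theorem~\ref{thm:long} with both $(2,\mathbf 1,0)$ and $(2,\mathbf 1,1)$.
If $p=2$, then $S=\{0\}$ or $S=\{1\}$ by the minimality of $p$, and one of these two tests applies.
If $p\ge3$, then $S=\Z_p\smallsetminus\{0\}$, and we use $(p,\mathbf 1,0)$.
We accept only when a suitable cycle has been found, so \textsc{$L$-Cycle} is in RP.

For (ii), membership in NP is clear.
The set $N:=\Z_p\smallsetminus S$ contains $0$ and some non-zero element.
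Suppose that $N$ is closed under addition.
Then it is a non-trivial subgroup of $\Z_p$, so it consists of the multiples of a divisor $p'<p$ of $p$.
For $k\ge\ell$, membership of $k$ in $L$ would then depend only on $k$ modulo $p'$, contrary to the minimality of $p$.
Hence there are $\alpha,\beta\in\{0,\dots,p-1\}$ whose residues lie in $N$, such that the residue of $\alpha+\beta$ lies in $S$.

Let $H$ with $s_1,t_1,s_2,t_2$ be an instance of the problem in Theorem~\ref{thm:FHW}.
Replace every edge of $H$ by a path of length $p\ell$.
Add a path $Q_1$ of length $p\ell+\alpha$ from $t_1$ to $s_2$, and a path $Q_2$ of length $p\ell+\beta$ from $t_2$ to $s_1$, both with new inner vertices.
Every cycle of the resulting digraph has length at least $\ell$.
Its length is congruent to $0$, $\alpha$, $\beta$ or $\alpha+\beta$ according as it contains neither path, only $Q_1$, only $Q_2$, or both.
So its length lies in $L$ if and only if it contains both $Q_1$ and $Q_2$.
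Such a cycle exists if and only if $H$ has vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$.
\end{proof}

\subsection{Listing cycles}

For Problem~\ref{prob:list} we let the set of exceptions grow.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $m:=|E(D)|$ and start with $\cX=\varnothing$.
Call the algorithm of Theorem~\ref{thm:main} with $s+m$ in place of $s$, using fresh random bits.
If it returns a cycle, output this cycle, add it to $\cX$ and repeat.
Otherwise stop.

The outputs are distinct $\tau$-cycles, and the bound on the time between them follows from Theorem~\ref{thm:main}.
Say that a call \emph{fails} if a $\tau$-cycle outside $\cX$ exists but no shortest one is returned.
Whatever happened earlier, a call fails with probability at most $2^{-s-m}$.
As $D$ has fewer than $2^m$ cycles, there are at most $2^m$ calls.
So with probability at least $1-2^{-s}$ no call fails.
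In that case all $\tau$-cycles are output in order of non-decreasing length.
\end{proof}

By the result of \cite{KBBEG} mentioned in the introduction, it is hard to list the cycles of negative weight, and by symmetry the same holds for those of positive weight.
The union of these two families behaves differently.

\begin{corollary}\label{cor:nonzero}
Given a digraph $D$ and weights $c\colon E(D)\to\Z$ in binary, the cycles $C$ with $c(C)\ne0$ can be listed in randomised time polynomial in the size of the input and the number of these cycles.
\end{corollary}

\begin{proof}
Put $q:=2+\sum_e|c(e)|$, and let $a(e)$ be the least non-negative residue of $c(e)$ modulo $q$.
Every cycle satisfies $|c(C)|<q$, so $c(C)\ne0$ if and only if $a(C)\not\equiv0\pmod q$.
Now apply Theorem~\ref{thm:list} to the test $(q,a,0)$.
\end{proof}

It is NP-complete to decide whether a digraph has a path of prescribed parity between two given vertices \cite{LP}.
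The next corollary shows that this problem is tractable unless cycles of both parities are numerous.

\begin{corollary}\label{cor:paths}
Let $D$ be a digraph on $n$ vertices which has at most $k$ even cycles or at most $k$ odd cycles, where $k\ge1$ is given.
For distinct vertices $u$ and $v$, one can in randomised time $k^2n^{O(1)}$ find a shortest path of prescribed parity from $u$ to $v$, or conclude that there is none.
\end{corollary}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:list} with $s=4$ once for each parity, and interrupt a run when it has produced $k+1$ cycles.
If both runs are interrupted, give up.
Otherwise let $\pi$ be a parity whose run was not interrupted, and let $\cX$ be its output.
With probability at least $7/8$, the set $\cX$ consists of all cycles of $D$ of parity $\pi$.

Form $D'$ by adding to $D$ a path $Q$ from $v$ to $u$ with new inner vertices.
Choose its length from $\{2,3\}$ such that a path $P$ from $u$ to $v$ has the prescribed parity if and only if $P\cup Q$ has parity $\pi$.
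The cycles of $D'$ of parity $\pi$ outside $\cX$ are exactly the cycles $P\cup Q$ in which $P$ has the prescribed parity.
So Theorem~\ref{thm:main} with $s=4$ solves the problem, and the total error probability is at most $3/16$.
\end{proof}

In particular, for fixed $\ell$ the running time is polynomial on digraphs that have no even cycle of length at least $\ell$, and on digraphs that have no odd cycle of length at least $\ell$.

\subsection{Bases of long cycles}

Seymour and Thomassen \cite{ST} studied the digraphs in which some edge set meets every cycle in an odd number of edges.
Recognising them reduces to the even cycle problem, because it suffices to prescribe the parities on a basis consisting of directed cycles.
Heuer, Steiner and Wiederrecht \cite[Section~3]{HSW} give this argument in the generality of oriented regular matroids.
We apply it to the long cycles only.
Here even the basis has to be found with Theorem~\ref{thm:main}.

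We identify edge sets and cycles with their incidence vectors in $\mathbb F_2^{E(D)}$.
For a fixed integer $\ell$, call a cycle \emph{long} if its length is at least $\ell$.

\begin{proposition}\label{prop:basis}
For every fixed $\ell$, the following tasks can be solved in randomised polynomial time for a given digraph $D$.
\begin{enumerate}[label=(\roman*)]
\item Find a set of long cycles that is a basis of the subspace of $\mathbb F_2^{E(D)}$ spanned by all long cycles.
\item Find a set $J\subseteq E(D)$ that meets every long cycle in an odd number of edges, or conclude that there is none.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m:=|E(D)|$, and let $\cX$ be the set of cycles that are not long.
We make at most $(m+1)^2$ calls to the algorithm of Theorem~\ref{thm:main}, all with this set $\cX$.
Choose the least $s$ with $2^s\ge3(m+1)^2$.
Then all calls give correct answers with probability at least $2/3$, and we assume that they do.

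For (i) we maintain a linearly independent set $\cB$ of long cycles, which is initially empty.
Compute a basis $a_1,\dots,a_k$ of the orthogonal complement of the span of $\cB$.
A vector lies in this span if and only if it is orthogonal to every $a_i$.
For each $i\in[k]$, search for a long cycle selected by the test $(2,a_i,0)$.
If one is found, add it to $\cB$ and repeat; the set $\cB$ stays independent.
If none is found, then $\cB$ spans all long cycles.
There are at most $m+1$ iterations, with at most $m$ calls in each.

For (ii), use the independence of $\cB$ to solve a linear system for a set $J$ that meets every member of $\cB$ in an odd number of edges.
Suppose that some set $J'$ meets every long cycle in an odd number of edges.
Then $J+J'$ is orthogonal to $\cB$, and hence to every long cycle.
So $J$ also meets every long cycle in an odd number of edges.
It therefore suffices to check $J$ itself.
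The test $(2,J,1)$ selects the cycles that meet $J$ in an even number of edges, so one further call decides the question.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Our algorithms are randomised, whereas Theorem~\ref{thm:RST} is deterministic.
Moreover, the exponent in Theorem~\ref{thm:long} grows with $\ell$, because we subtract the short cycles one at a time.
We do not know whether either feature can be avoided.

\begin{problem}
Can an even cycle of length at least $\ell$ be found in time $f(\ell)\,n^{O(1)}$ for some function $f$?
Can it be found in deterministic polynomial time for every fixed $\ell$?
\end{problem}

The algorithm of Theorem~\ref{thm:list} stores its output and revisits all of it in each step.

\begin{problem}
Can the even cycles of a digraph be listed with polynomial delay?
\end{problem}

Finally, Definition~\ref{def:test} allows a constant term only for the modulus $2$.
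The reason is that \eqref{eq:sign} determines the number of cycles in a packing only modulo $2$.
For $q\ge3$ our method does not detect cycles of length divisible by $q$, and the following case of the classification remains open.

\begin{problem}[cf.\ \cite{APY,HST,Amarilli}]
Determine the complexity of \textsc{$L$-Cycle} when $L$ is eventually periodic with period at least three and its residue set contains $0$.
\end{problem}

\end{document}
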